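\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,geometry}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\numberwithin{equation}{section}

\def\gr{{\rm gr}_t}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\cU{\mathcal U}

\title[Transcendental growth rates]{The spectrum of the growth rate of the tunnel number contains transcendental numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any polynomial time computable real number $\alpha$ we construct a knot $K\subset S^3$ with $\gr(K)\equiv\alpha \pmod 1$. Thus the growth rate of the tunnel number need not be rational, or even algebraic.
\end{abstract}
\maketitle

\section{Introduction}

All knots in this paper are oriented and lie in $S^3$; further terminology is collected in the next section. Write $E(K)$ for the exterior of $K$, $t(K)$ for its tunnel number (one less than the Heegaard genus of $E(K)$), and $nK$ for the connected sum of $n$ copies of $K$. Kobayashi and Rieck~\cite{KR1} introduced the growth rate
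\[\gr(K)=\limsup_{n\to\infty}\frac{t(nK)-n\,t(K)}{n-1}\]
and asked for its spectrum, that is, the set of its values. The literature gives the following partial answers.
\begin{itemize}
\item Always $\gr(K)<1$, and torus knots and 2-bridge knots have $\gr(K)=0$~\cite{KR1}.
\item The value $-1/2$ occurs~\cite{KS}.
\item For an m-small knot, $\gr(K)=\min_i\{1-i/b_i^*\}$, where $b_i^*$ is the bridge index with respect to Heegaard surfaces of genus $t(K)+1-i$~\cite{KR2}.
\item The spectrum accumulates at $1$, so it is infinite~\cite{BKR}.
\end{itemize}
All of these values are rational. We show that the spectrum as a whole is very different. A real number is {\it polynomial time computable} if a Turing machine can approximate it to within $2^{-k}$ in time polynomial in $k$.

\begin{thm}\label{thm:main}
For every polynomial time computable real number $\alpha$ there is a knot $K\subset S^3$ with $\gr(K)-\alpha\in\mathbb Z$.
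\end{thm}

\begin{cor}
Modulo $1$, the spectrum of the growth rate contains every real algebraic number, as well as $\pi$ and $e$. In particular, there is a knot $K$ for which $t(nK)/n$ converges to a transcendental number.
\end{cor}

Some computability hypothesis is needed. By subadditivity $\gr(K)+t(K)=\inf_n (t(nK)+1)/n$, and an algorithm can approach this number from above by listing Heegaard splittings. We do not control the integer part in Theorem~\ref{thm:main}, and our knots are composite.

We compute growth rates by means of a tiling problem. A {\it tile} is a vertical segment with a list of {\it in-sides} marked on its left and a list of {\it out-sides} marked on its right, at least two sides in all. Each side has a {\it color} and a nonnegative integer {\it charge}. A {\it diagram} on a multiset of tiles is a graph embedded in $S^2$ with these tiles as vertices. Every edge joins an out-side to an in-side of the same color, every side is used at most once, and the counterclockwise order of the sides is respected. For a diagram $D$ put
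\[u(D)=\#\{\text{unused sides}\},\qquad m(D)=\sum_{\text{edges}}|q-q'|,\]
where $q,q'$ are the charges at the ends of the edge. We call $D$ {\it straight} if it can be drawn in the plane with vertical tiles and horizontal edges, so that the in-sides of each tile are lower than its out-sides. A multiset is {\it balanced} if its tiles have six sides on average. A {\it tile system} is a finite set of tiles with two properties:
\begin{enumerate}
\item[(T1)] On each tile the in-sides have distinct colors, and so do the out-sides.
\item[(T2)] The corners between consecutive sides can be labelled by $\mathbb Z/3$ so that, along the boundary of a face, the label increases by one across any edge that the colors allow.
\end{enumerate}
By (T2), a face boundary of length one or two passes an unused side.

\begin{thm}\label{thm:knots}
Given a tile system and $\Lambda>0$, there are a knot $K_\tau$ and an integer $w_\tau$ for each tile $\tau$, and a constant $C_0$, with the following property. Let $\tau_1,\dots,\tau_n$ be a balanced multiset and $K=K_{\tau_1}\#\cdots\#K_{\tau_n}$. Then:
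\begin{enumerate}
\item Some diagram $D$ on these tiles satisfies $2t(K)\ge\sum w_{\tau_i}+m(D)+\Lambda u(D)-2$.
\item Every straight diagram $D$ on them satisfies $2t(K)\le\sum w_{\tau_i}+m(D)+C_0(u(D)+1)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tiles}
There is an integer $\nu>0$ with the following property. For every polynomial time computable $\theta$ there are a tile system, a balanced multiset $p$, an integer $a$ and a constant $\Lambda$ such that:
\begin{enumerate}
\item Every diagram $D$ on $n$ copies of $p$ has $m(D)+\Lambda u(D)\ge n(a-2\nu\theta)$.
\item There are straight diagrams $D_n$ on $n$ copies of $p$ with $u(D_n)=o(n)$ and $m(D_n)=n(a-2\nu\theta)+o(n)$.
\end{enumerate}
\end{thm}

These two results imply Theorem~\ref{thm:main}. Take $\theta=-\alpha/2\nu$, and let $K$ be the connected sum of the knots $K_\tau$ over two copies of $p$. Then
\[\lim_{n\to\infty}\frac{t(nK)}n=\sum_{\tau\in p}w_\tau+a+\alpha,\]
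and $\gr(K)$ is this limit minus $t(K)$.

Several ideas in the proof come from earlier work. Our main tool is the thin position of Taylor and Tomova~\cite{TT1}. Their additive net extent~\cite{TT2} bounds the tunnel number of a connected sum from below, and we keep track of the error in that bound by a function on a planar surface. The cancellation that this function records goes back to Morimoto~\cite{Mo}; see also~\cite{SS,KR2}. Section~\ref{sec:rigidity} adapts the distance arguments of Hartshorn, Bachman--Schleimer, Johnson and Kobayashi--Qiu~\cite{Ha,BS,Jo,KQ}. Realizing computable numbers as frequencies in hierarchical tilings is an idea of Hochman and Meyerovitch~\cite{HM}, and stability of tilings under defects was studied by Mi\c{e}kisz~\cite{Mi}. For a similar phenomenon with simplicial volume see~\cite{HL}.

The paper is organized as follows.
\begin{enumerate}
\item[\S\ref{sec:prelims}] We recall thin position and set up functions on planar surfaces.
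\item[\S\ref{sec:knots}] We construct the knots $K_\tau$ and their standard positions.
\item[\S\ref{sec:sums}] We express the tunnel number of a connected sum through positions of the summands and a planar function (Proposition~\ref{pro:formula}).
\item[\S\ref{sec:rigidity}] We show that a position of $K_\tau$ is either expensive or no better than the standard one (Proposition~\ref{pro:rigid}).
\item[\S\ref{sec:diagrams}] We pass between planar functions and diagrams, proving Theorem~\ref{thm:knots}.
\item[\S\ref{sec:tiles}] We prove Theorem~\ref{thm:tiles}. This section involves no knots.
\end{enumerate}

\section{Preliminaries}\label{sec:prelims}

\subsection*{Positions}
Surfaces are orientable and transverse to the knot $K$ under discussion. Isotopies preserve $K$ unless we say otherwise. A disk is {\it small} if it meets $K$ at most once, and a curve on a surface is {\it essential} if it bounds no small disk in the surface. A {\it c-disk} for $S$ is a small disk that meets $S$ exactly in its boundary, an essential curve. A surface with no c-disk is {\it c-incompressible}. By parity, two small disks with the same boundary meet $K$ equally often; we use this in all innermost disk arguments. A {\it trivial ball} misses $K$ or meets it in one unknotted arc.

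A {\it v.p.-compressionbody} $C$ is built from a product $\partial_-C\times[0,1]$ meeting $K$ in vertical arcs, and from trivial balls, by attaching 1-handles to the top. Each handle misses $K$ or meets it in its core. The top boundary is $\partial_+C$. An arc of $K\cap C$ is a {\it bridge}, {\it vertical} or {\it ghost} arc if it has two, one or no endpoints on $\partial_+C$. If $K\subset C$, then $K$ is a {\it core loop}. The surface $\partial_-C$ has no c-disk in $C$. When $K$ is prime, a closed c-incompressible surface in $C$ that is not a sphere with at most two punctures is parallel to a component of $\partial_-C$: move it off the cocores of the handles and apply~\cite{Wa}.

A {\it position} $\cH$ of $K$ is an oriented multiple v.p.-bridge surface in the sense of~\cite{TT1}. It consists of disjoint closed surfaces, called {\it thick} and {\it thin}. The thin surfaces cut $S^3$ into {\it regions}. Each region contains one thick surface, which is a {\it bridge surface} for it: it splits the region into a lower and an upper v.p.-compressionbody with common $\partial_+$. Each thin surface is at the top of one region and at the bottom of another. The {\it extent} of a closed connected surface is $x(S)=g(S)-1+\frac12|S\cap K|$, where $g$ is genus. Put
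\[x(\cH)=\sum_{\rm thick}x(H)-\sum_{\rm thin}x(F),\qquad g(\cH)=\sum_{\rm thick}g(H)-\sum_{\rm thin}g(F).\]
The regions form a tree, so counting endpoints of arcs gives
\begin{equation}\label{eq:xg}
x(\cH)=g(\cH)-1+\tfrac12(\#\text{bridge arcs}-\#\text{ghost arcs}).
\end{equation}

For a knot in $S^3$ the thinning moves of~\cite{TT1} are of three kinds.
\begin{enumerate}
\item[(a)] {\it Untelescoping} a thick surface $H$ along disjoint small disks on opposite sides. The new thick surfaces are $H$ compressed along one of the disks, and the new thin surface is $H$ compressed along both.
\item[(b)] {\it Consolidation}, which deletes a thick and a thin surface cobounding a product with vertical arcs.
\item[(c)] {\it Replacing} a thick surface by another bridge surface for its region, with the same thin surfaces below it. The new surface comes from an isotopy in $S^3$ removing two intersections with $K$, or from compressing along a nonseparating c-disk, or (for a core loop) from compressing and discarding a torus parallel to $\partial E(K)$.
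\end{enumerate}
Moves (a) and (b) preserve $x(\cH)$.

\begin{thm}[{\cite[Main Theorem]{TT1}}]\label{thm:TT}
Finitely many moves turn any position into a {\em locally thin} one. In a locally thin position:
\begin{enumerate}
\item No thick surface has disjoint c-disks on opposite sides in its region.
\item No compressionbody is a product with vertical arcs.
\item Thin surfaces are c-incompressible and do not bound trivial balls.
\item If $K$ is composite, some thin surface is a twice punctured sphere.
\end{enumerate}
\end{thm}

In (4) we use that a sphere meets a knot an even number of times.

\begin{lem}\label{lem:count}
Every position has $g(\cH)\ge0$. If $K$ is prime and $\cH$ is locally thin, then no compressionbody is a trivial ball, every surface of $\cH$ has extent at most $x(\cH)$, and there are at most $4x(\cH)$ bridge arcs.
\end{lem}

\begin{proof}
Root the tree of regions at a thick surface $H$. Pair each other thick surface $H'$ with the adjacent thin surface $F'$ leading to the root. Then $g(\cH)=g(H)+\sum(g(H')-g(F'))\ge0$, and the same identity holds for $x$.

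Now let $K$ be prime and $\cH$ locally thin. No thin surface is a sphere with at most two punctures, so thin surfaces have $x\ge0$. If a compressionbody were a trivial ball, the opposite one would be too, and $K$ would be trivial. Let $C$ be a compressionbody with $k$ bridge arcs, and put $\delta(C)=x(\partial_+C)-x(\partial_-C)$, summing over components. If $\partial_-C\ne\emptyset$ then $\delta(C)\ge k$, because the frontier of a neighborhood of $\partial_-C$ and the ghost arcs has total genus at most $g(\partial_+C)$. Otherwise $\delta(C)=g(\partial_+C)-1+k\ge k/2$. Hence $x(H')\ge x(F')$ for all pairs, which bounds the extents. The last claim follows from $\sum_C\delta(C)=2x(\cH)$.
\end{proof}

\subsection*{Planar functions}
A {\it profile} is a Morse function on a circle whose critical points, called {\it turns}, are each marked {\it bridge} or {\it ghost}. Let $P$ be a compact planar surface and $f\colon P\to\mathbb R$ a Morse function that has no critical points on $\partial P$ and restricts to a Morse function there. Each boundary circle gets a profile: a turn is ghost if it is a local extremum of $f$ on $P$, and bridge otherwise. At bridge minima and ghost maxima, $f$ increases as we leave $P$; we call these turns {\it rising} and the others {\it falling}.

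Write $s$ for the number of saddles of $f$ and $c$ for the number of centers (interior local extrema). Suppose $Y\subset P$ is bounded by pieces of $\partial P$, called {\it walls}, and by $j$ regular level arcs. The Poincar\'e--Hopf theorem gives
\begin{equation}\label{eq:index}
c(Y)-s(Y)=\chi(Y)+\tfrac12(\#\text{bridge turns}-\#\text{ghost turns}-j).
\end{equation}
A {\it rectangle} is a disk bounded by two walls and two level arcs. It is {\it clean} if it contains no critical point. So a clean rectangle has equally many bridge and ghost turns.

A {\it collar} from a profile $\varphi$ to a profile $\varphi'$ is a Morse function on $S^1\times[0,1]$ that restricts to $\varphi$ and $\varphi'$ at the ends, up to reparametrization. Its derivative in the interval direction must be positive at their rising turns and negative at their falling turns. Gluing a collar to $P$ changes a boundary profile from $\varphi$ to $\varphi'$, and adds only the critical points of the collar.

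\section{The knots}\label{sec:knots}

Fix a tile system, with charges at most $q_0$. From now on $C$ also denotes constants that depend only on the tile system. We use a large odd integer $L$ and a much larger integer $N$, both chosen in Section~\ref{sec:diagrams}. For each color $\kappa$ and each $1\le i\le L$ choose a multiple $k(\kappa,i)$ of $q_0+1$ in $[N,2N]$, all of these numbers being distinct.

To a side of color $\kappa$ we attach a sequence of $L$ {\it ports}. The $i$th port has {\it size} $k(\kappa,i)$, except that the size of the middle port is increased by the charge of the side. On an out-side the odd ports are {\it bridge ports} and the even ones are {\it ghost ports}. On an in-side the types are reversed.

Let $\tau$ be a tile. Take parallel copies $H_0,F_1,H_1,\dots,F_r,H_r$ of a genus $N$ Heegaard surface of $S^3$, where $r\le CL$. Draw a knot with a minimum below $H_0$ and a maximum above $H_r$, joined by a {\it left strand} and a {\it right strand}, and orient it up the right strand. The strands are monotone except for $k$ zigzags at each port of size $k$. The ports of the in-sides go on the left strand, and above them the ports of the out-sides go on the right strand, all in their given order. The zigzags of a bridge port cross a single level $H_j$, in $2k+1$ points. Those of a ghost port cross three levels $H_{j-1},F_j,H_j$. We leave several unused levels before, between and after the ports.

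The surfaces $F_j$ cut $S^3$ into {\it blocks} $W_j\supset H_j$. A ghost port contributes $k$ arcs to each of two blocks, each arc having both ends on $F_j$. Tube the thick levels along the bridge arcs of these arcs, so that they become ghost arcs. Then stabilize every $H_j$ once. This gives a position in which every bridge port has $2k$ bridge arcs and every ghost port has $2k$ ghost arcs.

Let $\cD_-$ and $\cD_+$ be the sets of curves on $H_j$ that bound c-disks below and above $H_j$ in $W_j$.

\begin{lem}
For any $\Delta$ we can reglue along each $H_j$, by a homeomorphism that fixes the punctures and is isotopic to the identity on the closed surface, so that $\cD_-$ and $\cD_+$ have distance at least $\Delta$ in the curve graph of $H_j\setminus K$.
\end{lem}

\begin{proof}
Delete the ghost arcs of $W_j$, and close up the remaining arcs by one trivial arc in each handlebody outside $W_j$. We get a knot $K'$ in bridge position with respect to the Heegaard surface $H_j$. Ichihara and Saito~\cite[Theorem~1]{IS} show that for a Heegaard surface of positive genus there are knots in bridge position with any given number of bridges and with arbitrarily large distance between the two sets of compressing disks. Take such a knot $K''$ with as many bridges as $K'$.

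On each side of $H_j$, an isotopy of the handlebody carries the arcs of $K'$ to those of $K''$, with any prescribed matching of oriented arcs. As $K'$ and $K''$ are both connected, the two isotopies can be chosen to agree on the punctures. Their difference on $H_j$ is a regluing of the required kind that turns $K'$ into $K''$. Curves of $\cD_\pm$ bound c-disks for $K'$. In a handlebody of genus at least two with trivial arcs, every c-disk is disjoint from a compressing disk. So the distance we want is at least that of $K''$ minus two.
\end{proof}

The regluing changes neither the ambient manifold nor the order in which the arcs are joined. We call the resulting knot $K_\tau$. Its position $\cH_\tau$, and the same position upside down, are {\it standard}. Put
\[w_\tau=x(\cH_\tau)+g(\cH_\tau),\qquad B=N+\max_\tau w_\tau .\]
These numbers do not depend on $\Delta$, and $w_\tau\le CLN$ by~\eqref{eq:xg}. We take $\Delta$ very large compared with $B$.

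\section{Connected sums}\label{sec:sums}

Given a position of $K$, assign heights $h(S)$ to its surfaces, increasing upwards. A profile on $K$ is {\it adapted} to the position if:
\begin{itemize}
\item it crosses the value $h(S)$ at each point of $K\cap S$, increasing towards the upper side of $S$;
\item in the lower compressionbody of a thick surface $H$ it stays below $h(H)$ and has only rising turns;
\item in the upper one it stays above $h(H)$ and has only falling turns.
\end{itemize}
It is {\it tight} if vertical arcs have no turns and each bridge or ghost arc has one, at height $h(H)\pm\varepsilon$ for a small $\varepsilon$. This turn has the same type as its arc. A core loop gets one turn of each type, close to $h(H)$.

A {\it configuration} for knots $K_1,\dots,K_n$ consists of positions $\cH_i$ and a function $f$ on a sphere $P$ with $n$ holes. The boundary of the $i$th hole is identified with $K_i$, respecting orientations, and its profile is adapted to $\cH_i$. The {\it cost} is $\sum x(\cH_i)+s$. By~\eqref{eq:xg} and~\eqref{eq:index} we have $c-s=2+\sum(x(\cH_i)-g(\cH_i))$, so
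\begin{equation}\label{eq:cost}
2\cdot\text{cost}=\sum\bigl(x(\cH_i)+g(\cH_i)\bigr)+s+c-2 .
\end{equation}

Call an endpoint of an arc {\it low} if the profile increases as we enter the arc, and {\it high} otherwise.

\begin{lem}\label{lem:collar}
Let $\varphi,\varphi'$ be profiles. Divide the circle into arcs at regular points where they agree to first order. Suppose each arc satisfies the following condition or its upside down version: all turns of both profiles are rising, and some number $\eta$ is above the turns of $\varphi$ and the low endpoints, and below the turns of $\varphi'$ and the high endpoints. Then there is a collar from $\varphi$ to $\varphi'$ without critical points.
\end{lem}

\begin{proof}
Parametrize such an arc so that $\varphi<\eta<\varphi'$ on a middle part containing all the turns, and so that both functions are monotone in the same direction on the end parts. Now interpolate linearly.
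\end{proof}

Thus rising turns can be raised, and can be created or cancelled in pairs, at no cost; falling turns behave symmetrically. In particular, any adapted profile can be replaced by any other whose turns are close enough to the thick levels, such as a tight one.

One critical point lets us change the type of a turn. Near a maximum use the collar $-v^2+\lambda(z)$, where $v$ is the coordinate on the circle and $\lambda$ has one critical point. A saddle changes a bridge turn into a ghost turn, and a center does the reverse. The same holds for minima.

\begin{lem}\label{lem:moves}
The following changes can be made in a configuration without raising its cost.
\begin{enumerate}
\item Replacing a thick surface $H$ by a bridge surface $H'$ for the same region $Q$, with the same thin surfaces below it, provided that $K\not\subset Q$ or $H\cup H'$ meets $K$, and that
\begin{equation}\label{eq:replace}
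g(H')+\tfrac12|H'\cap\cU|\le g(H)+\tfrac12|H\cap\cU|
\end{equation}
for every union $\cU$ of components of $K\cap Q$.
\item Any of the moves {\rm(a), (b), (c)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The tight profile on a component $\gamma$ of $K\cap Q$ is determined by $|H\cap\gamma|$. We can lower this number by two using one saddle. Indeed, suppose $\gamma$ has a bridge arc above $H$. Lower its maximum to just below $h(H)$, change it to a ghost turn, and tighten. We can raise the number by two using one center: create a ghost maximum if needed, raise it above $h(H)$, and change it to a bridge turn. The upside down versions cover the remaining cases. So the cost changes by
\[x(H')-x(H)+\tfrac12\sum_\gamma\bigl(|H\cap\gamma|-|H'\cap\gamma|\bigr)_+
=g(H')-g(H)+\tfrac12\sum_\gamma\bigl(|H'\cap\gamma|-|H\cap\gamma|\bigr)_+,\]
which is at most $0$ by~\eqref{eq:replace}.

(2) The moves (c) satisfy~\eqref{eq:replace}. If $K$ is a core loop before and after the move, the genus drops by one. Then we add two intersections and remove them again, using one saddle, which lets us put the loop on either side.

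For (a), start with a tight profile. Put the new thin surface at height $h(H)$, and the new thick surfaces and their turns within $\varepsilon/2$ of it. Each old arc below $H$ now runs through the two new lower compressionbodies, and only vertically through the upper one between them. So it still has only rising turns, and these are higher than before. The arcs above $H$ are symmetric, and Lemma~\ref{lem:collar} applies.

Move (b) merges two upper compressionbodies, or two lower ones. In either case the old profile is still adapted.
\end{proof}

\begin{pro}\label{pro:formula}
Let $K=K_1\#\cdots\#K_n$.
\begin{enumerate}
\item Every configuration for $K_1,\dots,K_n$ costs at least $t(K)-1$.
\item If the $K_i$ are prime, some configuration with locally thin positions costs at most $t(K)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) The handle structures of the compressionbodies give a Morse function on $E(K_i)$ that is constant on meridians of the boundary. Trivial balls containing an arc give bridge turns, and handles containing an arc give ghost turns. The other balls and handles give interior critical points. If $c_j$ counts those of index $j$, then $c_1+c_2-c_0-c_3=2x(\cH_i)$. We may put the turns close to the thick levels, so by Lemma~\ref{lem:collar} we may assume that $f$ has the same boundary profiles.

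Create a center and a saddle of $f$, and remove a round disk about this center to get $P'$. Then $E(K)$ is the union of $P'\times S^1$ and the $E(K_i)$, with fibers glued to meridians. The functions fit together, with no critical points along the tori. After perturbation, each circle of saddles gives critical points of indices $1,2$, and each circle of centers gives indices $0,1$ or $2,3$. We obtain a handle decomposition of $E(K)$ with $c_1+c_2-c_0-c_3=2(\text{cost}+1)$. Since $\chi(E(K))=0$, we have $c_1-c_0=c_2-c_3=\text{cost}+1$. Hence $t(K)\le\text{cost}+1$.

(2) A minimal genus Heegaard surface of $E(K)$ is a position of extent $t(K)$ in which $K$ is a core loop. Its tight profile extends over a disk with one center and no saddle. This is a configuration for the single knot $K$, of cost $t(K)$. Make it locally thin, using Theorem~\ref{thm:TT} and Lemma~\ref{lem:moves}.

Suppose one of the current knots is composite. Then it has a twice punctured thin sphere $S$ that does not bound a trivial ball. Cut along $S$, and cap each side with a product and a trivial ball, separated by a new thick sphere. This gives positions of two nontrivial summands with the same total extent. In $P$, attach a band across the hole, joining the two points of $K\cap S$. Let $f$ be close to $h(S)$ on the band and monotone across it. The hole is divided in two, no critical point is created, and each new profile gains the bridge turn of its cap. So the cost is unchanged. Thin again and repeat. At the end the knots are prime, and they are the $K_i$ by Schubert's theorem~\cite{Sc}.
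\end{proof}

\section{Rigidity}\label{sec:rigidity}

In this section $K=K_\tau$, and $W$ is a block with thick surface $H$. Choose spines of its two compressionbodies, containing $\partial W$, the ghost arcs, and one point of each bridge arc. Identify the rest of $W$ with $H\times(0,1)$ so that $K$ is vertical, and write $H(z)=H\times\{z\}$.

We compare $H(z)$ with surfaces $S$ that are generic, or that belong to a generic one-parameter family. All we use is that $S$ contains no edge of a spine, that the singular levels are isolated, and that each contains at most two exceptional points (tangencies with $S$, or points of $S\cap K$).

\begin{lem}\label{lem:distance}
The surfaces $F_j$ are c-incompressible. If $S\subset S^3$ is closed and connected with $x(S)\le B$, then some $H(z)$ is transverse to $S$ and meets it only in curves inessential in $H(z)$.
\end{lem}

\begin{proof}
We first prove the second statement when $S$ is instead a small disk properly embedded in $W$. The start of the argument is the same in both cases.

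Suppose that for each regular $z$ the set $A_z$ of curves of $S\cap H(z)$ essential in $H(z)$ is nonempty. The surface $S$ misses a point on the edge of the lower spine that comes from the last stabilization. So for $z$ near $0$ the curves of $A_z$ miss the meridian of that edge, which lies in $\cD_-$. Likewise they miss a curve of $\cD_+$ for $z$ near $1$. Curves just below and just above a singular level meet a bounded number of times, so $A_z$ moves through the curve graph in bounded steps. As $\Delta$ is large, there are $3B+2$ regular levels whose sets $A_z$ share no isotopy class with one another or with $\cD_\pm$.

At such a level, no curve of $A_z$ bounds a small disk in $W$ whose interior meets $H(z)$ only in inessential curves, since surgery would turn that disk into a c-disk. When $S$ is a small disk, a curve of $A_z$ innermost in $S$ contradicts this.

If some $F_j$ had a c-disk, an innermost disk argument would give a c-disk for the boundary of a block, lying in that block. By the case just proved we could surger it off some $H(z)$ and into a compressionbody, which is impossible. So the $F_j$ are c-incompressible. Consequently small disks can be surgered off $\partial W$, and the first sentence of the previous paragraph holds for small disks in $S^3$.

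Now let $S$ be closed. By innermost disks, all curves of the chosen sets $A_z$ are essential in $S$. There are at most $3B+1$ disjoint nonparallel essential curves on $S$. So curves from two chosen levels $z,z'$ cobound an unpunctured annulus $A\subset S$, and we may assume that its interior meets $H(z)\cup H(z')$ only in curves inessential in these levels. Remove these curves by surgery, innermost first. None of them is a core of $A$, since otherwise a curve of $A_z$ would bound a small disk of the forbidden kind. We end with an annulus between $H(z)$ and $H(z')$ that misses $K$. Thus $A_z$ and $A_{z'}$ share an isotopy class, a contradiction.
\end{proof}

The {\it core} of $W$ is $W$ minus an open collar of its boundary.

\begin{lem}\label{lem:off}
The knot $K$ is prime. Let $Q\supset W$ be a union of consecutive blocks, and let $S\subset Q$ be closed and connected with $x(S)\le B$. Suppose that no essential curve of $S$ in the interior of $W$ bounds a c-disk for $S$ in $Q$. Then $S$ can be isotoped in $Q$ off the core of $W$.
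\end{lem}

\begin{proof}
The knot is nontrivial, since the $F_j$ are c-incompressible. Suppose a twice punctured sphere bounds no trivial ball. Surgery along a small disk leaves a sphere with the same property. By Lemma~\ref{lem:distance} we can surger it off a copy of the thick surface in each block, and then off the cocores of all handles. It then lies in a trivial ball or in a product neighborhood of some $F_j$. There it bounds a trivial ball, a contradiction.

For $S$ use the same surgeries, in $W$ only. By hypothesis the first surgery curve bounds a small disk in $S$. The two disks form a sphere, which bounds a trivial ball in $Q$. If that ball contains $S$, shrink it off the core of $W$. Otherwise the surgery, with the sphere discarded, is an isotopy across the ball. This isotopy preserves the hypothesis, because curves can be pushed off the new disk within $W$. Continuing, we move $S$ into trivial balls and a collar of $\partial W$, or out of $W$.
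\end{proof}

\begin{lem}\label{lem:span}
Let $S$ be a bridge surface for $W$ with $x(S)\le B$. For every union $\cU$ of arcs of $K\cap W$,
\[g(S)+\tfrac12|S\cap\cU|\ge g(H)+\tfrac12|H\cap\cU|.\]
If $W$ has two boundary components and $S$ does not separate them, then $g(S)\ge g(H)+N$. In particular $W$ is not a product with vertical arcs.
\end{lem}

\begin{proof}
Let $S_y$, $0<y<1$, be a generic sweepout by copies of $S$. Say that $H(z)$ is {\it mostly above} $S_y$ if they are transverse and the part of $H(z)$ below $S_y$ lies in disjoint small disks. Define {\it mostly below} similarly. By Lemma~\ref{lem:distance}, for every $y$ some $H(z)$ is mostly above or mostly below $S_y$. Each alternative is an open condition on $y$. The first holds for $y$ near $0$, and the second for $y$ near $1$. So for some $y$ there are levels $H(z)$ mostly above $S_y$ and $H(z')$ mostly below it.

Surger $S_y$ along small disks until it misses these two levels. Some component $S_0$ of the result lies between them and separates them. Hence $g(S_0)\ge g(H)$, and $S_0$ meets each vertical segment of $K$ between the levels. So $S_0$ satisfies the desired inequality.

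It remains to see that $g+\frac12|\cdot\cap\,\cU|$ does not increase when we pass from a connected surface to a component of a surgery. A nonseparating surgery lowers the genus and adds at most two punctures. A separating surgery may add one puncture on $\cU$ to the component we keep. In that case the other component has positive genus, or it is a sphere. A sphere bounds a ball in $W$, so it has a second puncture on the same arc. Either way the quantity does not increase.

If $S$ does not separate the two boundary components, it is zero in $H_2(W;\mathbb Z/2)$, while $S_0$ is not. So a second component is homologically nontrivial and has genus at least $N$. Surgery does not increase total genus, which gives the second claim. Finally, a product would have a bridge surface of genus $N<g(H)$.
\end{proof}

\begin{lem}\label{lem:regions}
Let $\cH$ be a locally thin position of $K$ with $x(\cH)\le B$. After an isotopy, each region of $\cH$ is a block or a product between two copies of some $F_j$.
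\end{lem}

\begin{proof}
By Lemmas~\ref{lem:count} and~\ref{lem:off}, each thin surface can be moved off the cores of all blocks. So the thin surfaces are parallel copies of some of the $F_j$. Suppose a region $Q$ contains two blocks $W,W'$, and let $S_y$ be a generic sweepout by its thick surface.

For every $y$, some essential curve of $S_y$ in the interior of $W$ bounds a c-disk in $Q$. Otherwise Lemma~\ref{lem:off} puts a copy of some $F_j$ interior to $Q$ inside a compressionbody of $S_y$. It is then parallel to a component of $\partial Q$, so some block is a product, contrary to Lemma~\ref{lem:span}. The same holds for $W'$.

Curves in $W$ are disjoint from curves in $W'$. By Theorem~\ref{thm:TT}(1), all these c-disks therefore lie on one side of $S_y$. They persist when $y$ varies slightly, so this side does not depend on $y$. However, the lower compressionbody is neither a product nor a trivial ball. So for $y$ near $0$ there is a tiny c-disk below $S_y$, dual to an edge of its spine. This disk misses $W$ or $W'$, so the common side is the lower one. For $y$ near $1$ it is the upper one, a contradiction.
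\end{proof}

The {\it excess} of a position of $K_\tau$ is $e(\cH)=x(\cH)+g(\cH)-w_\tau$. We call $\cH$ {\it wild} if it is locally thin and $e(\cH)\ge N$.

\begin{pro}\label{pro:rigid}
There is a configuration for $K_{\tau_1},\dots,K_{\tau_n}$, of cost at most $t(K_{\tau_1}\#\cdots\#K_{\tau_n})$, in which every position is standard or wild and every profile is tight.
\end{pro}

\begin{proof}
Start with Proposition~\ref{pro:formula}(2), and let $\cH$ be one of the positions. If $x(\cH)>B$ then $\cH$ is wild, as $g(\cH)\ge0$. Otherwise Lemma~\ref{lem:regions} applies. In a block, the thick surface of $\cH$ has at least the genus and extent of the standard one, by Lemma~\ref{lem:span}. In a product region it has at least the genus and extent of the extra copy of $F_j$.

Suppose some thick surface has both boundary components of its region on one side. Then its genus is larger by at least $N$ than the bound just given, so $\cH$ is wild. If there is no such surface, the regions are stacked in the standard order or its reverse. By Lemmas~\ref{lem:span} and~\ref{lem:moves}(1) we may replace each thick surface by $H_j$ in a block, and by a copy of $F_j$ in a product. Now consolidate and tighten.
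\end{proof}

\section{Diagrams}\label{sec:diagrams}

In this section we prove Theorem~\ref{thm:knots}. In the tight profile of a standard position, a port of size $k$ has $k$ maxima and $k$ minima, all of the type of the port. Distinct ports have disjoint ranges of heights. The only other turns are a bridge maximum at the top and a bridge minimum at the bottom.

\subsection*{The upper bound}
Draw a straight diagram $D$ in the plane. Thicken its tiles to thin holes, and let $f$ be the vertical coordinate. Along each edge take $L$ thin horizontal strips. In the $i$th strip put the $i$th ports of the two sides on the two walls; for the middle ports, use the smaller of the two sizes on both walls. Give the bridge port and the ghost port the same intervals of monotonicity, with the ghost port having higher maxima and lower minima. Interpolate linearly across the strip. This creates no critical points and gives each turn the right type.

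Each missing zigzag can be added by a collar with one critical point: create a pair of rising turns, and change the type of one of them. This needs $|q-q'|$ critical points for each edge, and at most $3LN$ for each unused side. Two centers extend $f$ to the sphere. We have a configuration with standard positions and $s+c\le m(D)+3LN\,u(D)+2$. Theorem~\ref{thm:knots}(2) follows from~\eqref{eq:cost} and Proposition~\ref{pro:formula}(1).

\subsection*{The lower bound}
We will choose a large integer $R$, then $L\gg R$, and then $N\gg RL$. Take a configuration from Proposition~\ref{pro:rigid}. We refer to its holes as tiles, {\it tame} if the position is standard and {\it wild} otherwise. Let $X$ be the total excess of the wild tiles. By~\eqref{eq:cost},
\begin{equation}\label{eq:lower}
2t(K)\ge\sum w_{\tau_i}+X+s+c-2 .
\end{equation}

On a tame tile, identify each side with the arc spanned by its ports. Divide the boundary circle into at most $C$ {\it segments}, each lying in one strand and containing at most one side. Two points of a segment at the same height lie in the same port.

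For each bridge port $I$ choose a height in its range, regular for $f$ and $f|_{\partial P}$, using different heights for different ports. If $I$ has size $k$, it crosses this height $2k+1$ times, and a level arc starts at each crossing. The arc at the first crossing, in the order of the ports, is the {\it rung} of $I$.

\begin{lem}\label{lem:zip}
Let $Y$ be a clean rectangle with walls $A,A'$, where $A$ lies in a segment.
\begin{enumerate}
\item Level arcs in $Y$ from the crossings of a bridge port of $A$ end on $A'$.
\item Suppose $A'$ also lies in a segment, and $A$ contains three consecutive bridge ports $I_1,I_2,I_3$. Then $I_2$ and its two neighboring ghost ports face three consecutive ports of $A'$, in order, of the same sizes and the opposite types.
\end{enumerate}
\end{lem}

\begin{proof}
An arc returning to $A$ would return to the same port. It would cut off a disk with one level arc, only bridge turns and no critical point, contrary to~\eqref{eq:index}. This proves (1).

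Call the rectangle spanned by the $2k+1$ arcs of a bridge port its {\it shadow}. In (2), the far wall of a shadow lies in one port, and by~\eqref{eq:index} it has exactly $2k$ turns, all ghost. Between the shadows of consecutive bridge ports of one wall, that wall has ghost turns, so the other wall has a bridge turn. Hence the two shadows fall on different ghost ports. This holds for both walls, and ports alternate in type. So the five ports from $I_1$ to $I_3$ face five consecutive ports of $A'$.

In the rectangle spanned by the shadows of $I_1$ and $I_3$, every bridge turn lies in a shadow. By~\eqref{eq:index}, so does every ghost turn. Thus the three middle pairs have equal sizes.
\end{proof}

Suppose that in (2) none of the three ports is the middle port of its side. Sizes then determine color and index. So the rung of $I_2$ joins an out-side and an in-side of the same color, at the first crossings of ports with the same index. We call such a rung a {\it seam}.

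A {\it gap} of a side is the arc between two consecutive rungs of that side. Cut $P$ along the rungs of the side. A gap is {\it clean} if it is a wall of a piece that is a clean rectangle. Different gaps of the side have different rectangles, since the rungs have different heights. So a run of consecutive clean gaps is a wall of a clean rectangle.

A side of a tame tile is {\it rough} if it has at least $R$ gaps that are not clean. It is {\it tainted} if it has a clean gap whose opposite wall is on a wild tile. A side is {\it bad} if it is rough, is tainted, or belongs to a wild tile. A tile is {\it good} if it has no bad side. Let $\rho$ be the number of rough sides and $\beta$ the number of bad sides.

\begin{lem}\label{lem:bad}
We have $\beta\le\rho+CLX/N$. If $L\gg R$, every side that is not bad has seams both before and after its middle port.
\end{lem}

\begin{proof}
For each tainted side take a clean gap facing a wild tile. By Lemma~\ref{lem:zip}(1), its rectangle contains a smaller one whose only turns on the near wall are those of a ghost port. The far wall therefore has at least $2N$ bridge turns. These far walls do not overlap, since level arcs do not cross. By Lemma~\ref{lem:count}, a wild tile of excess $e\ge N$ has at most $4(e+CLN)+1$ bridge turns. So it accounts for at most $CLe/N$ tainted sides and sides of its own.

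On a side that is not bad, each half has a run of at least $L/5R$ clean gaps. The opposite wall is on a tame tile and contains at most $C$ endpoints of segments. So three consecutive gaps of the run, away from the middle port, face a single segment. Now apply Lemma~\ref{lem:zip}(2).
\end{proof}

Consider a graph in $S^2$ with $V$ vertices. A face is a {\it monogon} or {\it bigon} if it is an open disk with one or two corners. Call a corner {\it wide} if it is not in a bigon. If a face $\Phi$ has $d_\Phi$ corners, Euler's formula reads $\sum(d_\Phi-2\chi(\Phi))=2V-4$. Bigons contribute $0$, monogons $-1$, and other faces at least $d_\Phi/3$. Hence
\begin{equation}\label{eq:wide}
\#\text{wide corners}\le6V+4\,\#\text{monogons}.
\end{equation}
We use this twice. In both cases the term $6n$ is used up by the $6n$ sides of the balanced multiset.

\begin{lem}\label{lem:diagram}
Some of the seams form a diagram $D$ with $u(D)\le C\beta$. Each edge of $D$ is a level arc in the boundary of a rectangle with walls on its two sides. These rectangles are disjoint, and each contains at least $|q-q'|$ critical points.
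\end{lem}

\begin{proof}
Form the graph whose vertices are the tiles and whose edges are all the seams. Call a corner {\it internal} if it lies within one side, and {\it external} otherwise. Each tile has at most $C$ external corners, and a good tile has as many as it has sides. By (T1), the two edges of a bigon start on a common side if and only if they end on a common side. By (T2), a monogon, or a bigon with an external corner on a good tile, has an external corner on a tile that is not good. There are at most $C\beta$ such faces. So at least $6n-C\beta$ external corners are wide. By~\eqref{eq:wide}, at most $C\beta$ internal corners are wide.

Call a side {\it firm} if it is on a good tile and has no wide internal corner. All seams of a firm side lead to one other side. The number of sides to which any given side is joined is at most one plus its number of wide internal corners. So all but $C\beta$ sides come in pairs of firm sides joined to each other.

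For such a pair, the bigons between its first and last seams form a rectangle containing both middle ports. The ports on its two walls have opposite types and equal sizes, except for the middle ones. By~\eqref{eq:index}, $|c-s|=|q-q'|$ in this rectangle. Take the first seam of each pair as an edge of $D$.
\end{proof}

Set aside $|q-q'|$ critical points in each of these rectangles. There remain $U=s+c-m(D)$ other critical points.

\begin{lem}\label{lem:rough}
$R\rho\le6U+C\beta$.
\end{lem}

\begin{proof}
Enlarge $D$ to a graph $\Gamma$ by adding all rungs of rough sides as edges, and the $U$ remaining critical points as isolated vertices. The new edges miss the rectangles of Lemma~\ref{lem:diagram}. So a disk face bounded only by new edges contains no critical point.

A monogon bounded by an edge of $D$ passes an unused side. A monogon bounded by a new edge contains the top or bottom turn of a tile with a rough side; otherwise its wall lies in a bridge port, contrary to~\eqref{eq:index}. So $\Gamma$ has at most $C\beta$ monogons.

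Suppose an arc of a tile between two edges of $\Gamma$ contains no wide corner. Then the bigons along it form a rectangle between these two edges. (No edge occurs twice in the string, since an innermost repetition would bound a monogon.) For a gap of a rough side this rectangle is clean. For a corner of $D$ it is a bigon of $D$. So every gap of a rough side that is not clean contains a wide corner of $\Gamma$, and so does every wide corner of $D$. By (T2), $D$ has at least $6n-C\beta$ wide corners on tiles with no unused side, and these tiles have no rough side. Now~\eqref{eq:wide} gives $6n-C\beta+R\rho\le6(n+U)+C\beta$.
\end{proof}

For $N\gg RL$, Lemmas~\ref{lem:bad} and~\ref{lem:rough} give $(R-C)\beta\le6(U+X)$. Since $u(D)\le C\beta$, we can choose $R$, in terms of $\Lambda$ and the tile system only, so that $\Lambda u(D)\le U+X$. Substituting $s+c=m(D)+U$ in~\eqref{eq:lower} proves Theorem~\ref{thm:knots}(1).

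\section{The tiles}\label{sec:tiles}

We now prove Theorem~\ref{thm:tiles}. The tiles will compute the digits of $\theta$ in a hierarchy of squares. The multiset $p$ has integer multiplicities, while these computations use tiles in irrational proportions. For that reason there will be a second, passive, version of the hierarchy to absorb the remainder.

\subsection*{The digits}
Compute in polynomial time integers $a_k$ with $1\le8^k\theta-a_k\le3$. Put $\epsilon_0=0$ and $\epsilon_k=a_k-8a_{k-1}$ for $k\ge1$. Then $0\le\epsilon_k\le23$. Changing $\theta$ by an integer only changes $a$ in the theorem, so we may assume that
\[\theta=\sum_{k\ge0}\epsilon_k8^{-k}.\]

Put $\ell_k=2^{k+2}$. There is a cellular automaton of radius one on the cells $1,2,\dots$, started from a configuration that is blank beyond cell $1$, whose first cell displays $\epsilon_k$ at time $\ell_k-2$. To build it, run a Turing machine that computes the digits in turn, alongside a clock that ticks at times $3\cdot2^k$. The clock is a signal of speed one bouncing between the wall and a signal of speed $1/3$, as in~\cite{Fi}. The display is updated at each tick. Polynomial time suffices for large $k$, and finitely many early digits can be built in. We let every state display some digit in $\{0,\dots,23\}$.

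\subsection*{The models}
For $d\ge1$ we define a doubly periodic triangulation $M_d$ of the plane, with vertices arranged in horizontal rows. Consecutive rows are joined by one of three steps. In a {\it copying} step each vertex of the upper row has one child in the lower row. In a {\it halving} step it has two consecutive children. In both cases it is joined to its children and to the first child of its right neighbor. A {\it doubling} step is a halving step reflected in a horizontal line. Edges are directed upwards, and to the right along rows.

One vertical period consists of stages $0,\dots,d$. Stage $k$ has $\ell_k$ rows joined by copying steps, and is divided into $\ell_k\times\ell_k$ {\it squares}. Consecutive stages are joined by two halving steps, with an {\it intermediate row} between them. They are aligned so that each square of stage $k\ge1$ sits on eight squares of stage $k-1$, its {\it offspring}. Squares of stage $0$ are {\it leaves}. After stage $d$, $2d$ doubling steps lead to the next period. The top left corner of a square is its {\it site}.

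Each vertex has a {\it geometric label}, which says whether it is in a square, in an intermediate row, or in neither. In a square, the label also records:
\begin{itemize}
\item whether the vertex is in the first or last row or column, or on the diagonal through the site;
\item the number of the square modulo $8$, counted so that offspring are numbered $1,\dots,8$;
\item the coordinates of the vertex, if the square is a leaf.
\end{itemize}
In an intermediate row, it records whether the vertex is the first one beneath a square.

The {\it frame} consists of the intermediate rows and the first column and top row of every square. Frame vertices have a {\it mode}, active or passive. We use two versions of $M_d$, one entirely active and one entirely passive. The rest of a square of side $\ell$ is an $(\ell-1)\times(\ell-1)$ {\it array}. It holds the run of the automaton on the first $\ell-1$ cells, with time going upwards from $0$ and a blank to the right. Each vertex of an array records its state and those of its row neighbors. The diagonal neighbor of the site is cell $1$ at time $\ell-2$. The right boundary cannot affect it, so in stage $k$ it displays $\epsilon_k$.

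The {\it color} of an edge records the union of the stars of its endpoints, with the edge marked and with rows, directions and geometric labels. If both ends are in the frame, the color also records the mode. If both are in an array, it also records the states stored at its ends. The edge from a site to its diagonal neighbor carries the only nonzero charges. At the array end the charge is the displayed digit. At the site it is $23$ in active mode and $0$ in passive mode.

The incoming edges at a vertex are consecutive, so each vertex determines a tile. Finitely many tiles occur, over all $d$ and both modes. They satisfy (T1). They also satisfy (T2): number the corners of each triangle cyclically, starting from the corner with two outgoing edges. Tiles outside the frame do not depend on the mode, and frame tiles do not depend on the automaton.

A patch made of a rectangle of periods of $M_d$ is a straight diagram, by the usual visibility construction~\cite{TaTo}. Add its vertices one at a time, row by row from left to right, allowing dangling edges. The edges leaving the part already built are linearly ordered, and the incoming edges of the next vertex are consecutive among them. Draw edges as horizontal lines with heights in this order, and give the outgoing edges of the new vertex heights just above its incoming ones.

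\subsection*{The multiset}
Let $v_d$ be the vector of numbers of tiles per leaf in $M_d$, ignoring modes. It is rational and balanced, since $M_d$ covers a triangulated torus. There are $8^{-k}$ squares of stage $k$ per leaf, each of area $4^{k+2}$, and the doubling rows contribute a bounded amount. So the $v_d$ are bounded. Let $v_\infty$ be a limit of a subsequence.

The frame coordinates of $v_\infty$ are rational and independent of $\theta$. Indeed, consider a given frame tile in stage $k<d$ and the intermediate row beneath it. Its average number of occurrences per square has the form $a'+b'2^k$ for all large $k$, with $a',b'$ rational, and the contribution of stage $d$ tends to zero. Let $\nu$ be a common denominator of these coordinates.

The linear span of all the $v_d$ is spanned by finitely many of them, say $v_{d_1},\dots,v_{d_j}$, and it contains $v_\infty$. Take an integer vector $z$ that is a combination of the $v_{d_i}$ with large positive coefficients. Then
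\[z-\nu v_\infty=\sum_i\lambda_iv_{d_i}\quad\text{with all }\lambda_i\ge0.\]
Define $p$ as follows. Tiles outside the frame have the multiplicities given by $z$. Active frame tiles have those given by $\nu v_\infty$, and passive frame tiles those given by $z-\nu v_\infty$. All multiplicities are nonnegative integers, $p$ is balanced, and it has $\nu$ active leaf sites.

Let $a$ be the sum of all charges in $p$. For a diagram $D$ on $n$ copies of $p$, let $y(D)$ be the sum of the digits on the charged edges at active sites. Since $|q-q'|=q+q'-2\min(q,q')$,
\begin{equation}\label{eq:m}
|m(D)-na+2y(D)|\le23\,u(D).
\end{equation}

To prove Theorem~\ref{thm:tiles}(2), take a patch of the active $M_d$ with $n\nu+o(n)$ leaves, and patches of the passive $M_{d_i}$ with $n\lambda_i+o(n)$ leaves. Choose them with $o(n)$ unused sides. Their union differs from $n$ copies of $p$ in $O(n|v_d-v_\infty|)+o(n)$ tiles. Correct this by deleting tiles and adding isolated ones. We get a straight diagram in which both $u$ and $|y-n\nu\sum_{k\le d}\epsilon_k8^{-k}|$ are $O(n|v_d-v_\infty|)+o(n)$. Now let $d$ tend slowly to infinity along the subsequence, and use~\eqref{eq:m}.

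By~\eqref{eq:m} again, Theorem~\ref{thm:tiles}(1) follows from the next lemma.

\begin{lem}
Every diagram $D$ on $n$ copies of $p$ has $y(D)\le n\nu\theta+Cu(D)$.
\end{lem}

\begin{proof}
Write $u=u(D)$. Since $p$ is balanced, Euler's formula gives $\sum_\Phi(d_\Phi-3\chi(\Phi))=u/2-6$. By (T2) there are at most $u$ monogons and bigons. Every other face that is not a triangle contributes at least $d_\Phi/4$. So at most $Cu$ corners lie outside triangles. Call a vertex {\it regular} if it and its neighbors have no unused sides and all faces at it are triangles. All but $Cu$ vertices are regular. At a regular vertex the colors force the star to be as in a model. In particular, the steps ``right neighbor'' and ``first child'' obey the same relations there as in a model.

From each site we perform a {\it scan}. Follow first children down the first column of its square. Unless the square is a leaf, continue through the intermediate row and down the first column of the first offspring. From each vertex so reached walk to the right, across the square in its own rows, and across the width of all eight offspring in the lower rows. The geometric labels say where to stop. Abandon the scan if it reaches a vertex that is not regular.

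Every step is reversible, and the labels say where to turn on the way back. So scans terminate, and each vertex is reached by at most $C$ of them. Call a site {\it sound} if its scan is completed. All but $Cu$ sites are sound.

The scan of a sound site traces out a rectangle. The diagonal labels make it a square, say of side $\ell$. Its array holds a correct run, so its digit is the one displayed at time $\ell-2$. If it is a leaf, then $\ell=4$. Otherwise it sits on eight squares of equal height and total width $4\ell$, which therefore have side $\ell/2$. Their sites have the same mode as the given site, because they are joined to it through the frame. By reversibility, a site is an offspring of at most one sound site.

Give each sound active site a mass equal to its digit. Let each sound site that is not a leaf divide all the mass it holds or receives equally among its eight offspring. Sides halve at each step, so the mass comes to rest, at unsound sites and at sound active leaves. An unsound site receives at most $23\sum_{k\ge1}8^{-k}<4$. A sound leaf receives mass from at most one site $k$ generations above it. That site has side $\ell_k$, so it contributes $\epsilon_k8^{-k}$. Hence a leaf receives at most $\theta$.

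There are $n\nu$ active leaf sites, so the total mass is at most $n\nu\theta+Cu$. The unsound sites add at most $Cu$ to $y(D)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:tiles}, and with it the proof of Theorem~\ref{thm:main}.

\end{document}
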